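\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\sg}[1]{\|#1\|_{\mathrm{sg}}}
\newcommand{\dd}{\mathrm{d}}

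\title{Persistent fluctuations in large Lotka--Volterra systems\\ with arbitrarily weak non-reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lotka--Volterra equations for $N$ species with Gaussian interactions of strength $\sigma$ and reciprocity $\gamma$. For $\sigma>\sqrt2/(1+\gamma)$, a large community is predicted to fluctuate forever unless the interactions are exactly symmetric, even though exponentially many stable equilibria are expected when $\gamma$ is close to one. We prove this prediction for every $\gamma\in[0,1)$ and the whole predicted range of $\sigma$. As $N\to\infty$, a bounded trajectory stays at a macroscopic distance from all uninvadable equilibria, and this distance does not depend on the time horizon. We deduce that the abundances change by order one in every time window of length $C\log(1/\lambda)$ if there is immigration at a small rate $\lambda$, and in every window of length proportional to the age of the community if there is none. The proof shows that the equilibrium equation has no approximate solution of the relevant kind in a Gaussian limit space, and it needs no assumption on the long-time behaviour of the mean-field dynamics.
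\end{abstract}

\section{Introduction and main results}

\subsection*{The Lotka--Volterra system}
For $u,v\in\R^N$ we write $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$, $\|u\|=\langle u,u\rangle^{1/2}$ and $\bar u=N^{-1}\sum_iu_i$. Functions and products of vectors are taken coordinatewise. Let $J$ be a centred Gaussian $N\times N$ matrix with
\[
\mathbb E[J_{ij}J_{kl}]=N^{-1}(\delta_{ik}\delta_{jl}+\gamma\,\delta_{il}\delta_{jk}).
\]
The \emph{reciprocity} $\gamma$ is the correlation between the effect of species $j$ on species $i$ and that of $i$ on $j$. Given $\sigma>0$ and $\mu\in\R$, the interaction matrix $A$ is defined by $Ax=\sigma Jx-\mu\bar x$. The \emph{random Lotka--Volterra system} with immigration rate $\lambda\geq0$ is
\begin{equation}\label{eq:LV}
\dot x=x\,g(x)+\lambda,\qquad g(x)=1-x+Ax.
\end{equation}
We assume that the initial abundances $x_i(0)$ are i.i.d., independent of $J$, with a fixed law supported in a compact subset of $(0,\infty)$. The solution stays positive but may explode. We therefore stop it at
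\[
T_K=\inf\{t\geq0\colon \bar x(t)\geq K\}.
\]
An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$.

For $\lambda=0$, an equilibrium $x\in[0,\infty)^N$ is \emph{uninvadable}, or saturated, if $g(x)\leq0$. Stable equilibria are uninvadable, and so are limits of positive solutions \cite{HS}. These equilibria are exactly the zeros of the \emph{residual}
\[
\res(x)=\|x-(1+Ax)_+\|=\|\min\{x,-g(x)\}\|.
\]
For $\lambda>0$, every equilibrium satisfies $-x\,g(x)=\lambda$ and hence $\res(x)\leq\sqrt\lambda$.

\subsection*{The multiple-attractor phase of large random communities.}
Random matrices entered ecology with May's work on stability and complexity \cite{May}. The phase diagram of \eqref{eq:LV} was derived with methods of statistical physics by Bunin \cite{Bunin} and Galla \cite{Galla}, following Opper and Diederich \cite{OD}. Apart from a region of unbounded growth, it has two phases, which are separated by
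\[
\sigma_c(\gamma)=\frac{\sqrt2}{1+\gamma}.
\]
Below $\sigma_c$, the community is expected to converge to a unique equilibrium. For $\sigma<1/\sqrt{2(1+\gamma)}$ this is a theorem \cite{CEN}, and the predicted statistics of the equilibrium were confirmed in \cite{AHMN,GHN}. The region above $\sigma_c$ is called the \emph{multiple-attractor phase}. If $\gamma=1$, then \eqref{eq:LV} has a Lyapunov function, and the community is believed to relax to one of many marginally stable equilibria \cite{BBC}. Roy, Biroli, Bunin and Cammarota describe this case as the only exception in an otherwise chaotic phase. We record the part of their picture that concerns us as follows.

\begin{conjecture}[{cf.\ \cite{Bunin} and \cite[Section~2.2]{RBBC}}]\label{conj}
Let $0\leq\gamma<1$ and $\sigma>\sigma_c(\gamma)$, and let $\lambda>0$ be small. In the limit $N\to\infty$, a bounded solution of \eqref{eq:LV} does not settle at an equilibrium but fluctuates forever.
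\end{conjecture}

For small $\gamma$, there is a simple reason to believe this: Kac--Rice computations by Ros, Roy, Biroli and Bunin indicate that all uninvadable equilibria are unstable \cite{RRBB}. For $\gamma$ close to one, however, the same computations give exponentially many \emph{stable} equilibria on average, see \cite[Section~6.1]{RRBB} and also \cite{LSR}. There, the conjecture says that the dynamics misses all of them, however small $1-\gamma$ is. We are not aware of an earlier rigorous result on the dynamics in the multiple-attractor phase for any $\gamma\in[0,1)$.

\subsection*{Overview of main results.}
From now on, we fix $0\leq\gamma<1$, $\sigma>\sigma_c(\gamma)$ and $\mu\in\R$. Our main result is a lower bound on the residual that does not deteriorate with time.

\begin{theorem}\label{thm:main}
There is $c=c(\gamma,\sigma,\mu)>0$ such that, for all $\lambda\geq0$ and $K,T<\infty$,
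\[
\lim_{N\to\infty}\mathbb P\Big(\res(x(t))\geq c\,\big(1+\|x(t)\|\big)\text{ for all }t\leq T\wedge T_K\Big)=1.
\]
\end{theorem}

\begin{corollary}\label{cor:distance}
There are $c,\lambda_0>0$, depending only on $\gamma,\sigma,\mu$, with the following property. For all $\lambda\in[0,\lambda_0]$ and $K,T<\infty$, with high probability, $\|x(t)-x^*\|\geq c$ for all $t\leq T\wedge T_K$ and all equilibria $x^*\in[0,\infty)^N$ of \eqref{eq:LV}, where $x^*$ is assumed uninvadable if $\lambda=0$.
\end{corollary}
\begin{proof}
We have $\res(x^*)\leq\sqrt{\lambda_0}$, and $\res$ is Lipschitz with a constant that depends only on $\sigma$ and $\mu$ by Lemma~\ref{lem:matrix} below. Now apply Theorem~\ref{thm:main}.
\end{proof}

Our second result says that the community keeps moving by a fixed amount, and it bounds the time that this takes.

\begin{theorem}\label{thm:turnover}
There are $c,\lambda_0>0$ and $C<\infty$, depending only on $\gamma,\sigma,\mu$, and constants $C_K<\infty$, depending also on $K$ and the initial law, such that the following holds. Put
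\[
L(t)=C\log(1/\lambda)\quad\text{if }0<\lambda\leq\lambda_0,\qquad\qquad L(t)=C_K(1+t)\quad\text{if }\lambda=0.
\]
Then, for all $K,T<\infty$, with high probability,
\[
\max_{t\leq s\leq t+L(t)}\|x(s)-x(t)\|\geq c\qquad\text{whenever }t+L(t)\leq T\wedge T_K.
\]
\end{theorem}

This proves Conjecture~\ref{conj}. The two window lengths are the time scales that Arnoulx de Pirey and Bunin \cite{AB} predicted for species turnover with and without immigration. Finally, the stopping at $T_K$ is unnecessary if competition is strong on average, so that bounded and permanently fluctuating communities occur for every $\sigma>\sigma_c$.

\begin{prop}\label{prop:bounded}
There is $\mu_0=\mu_0(\sigma)$ such that, if $\mu\geq\mu_0$, then with high probability $\bar x(t)\leq\max\{\bar x(0),2+2\lambda\}$ for all $t\geq0$.
\end{prop}

\begin{remark}
The assumption $\gamma<1$ cannot be dropped. If $\gamma=1$ and $\lambda>0$, then the function $\bar x+\frac12\langle x,Ax-x\rangle+\lambda\,\overline{\log x}$ increases along solutions at rate $\langle x,(\dot x/x)^2\rangle$, so bounded solutions approach the set of equilibria.
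\end{remark}

\subsection*{Further discussion and related work.}
The idea that any amount of asymmetry destroys a spin-glass phase goes back to Crisanti and Sompolinsky \cite{CS}. It was developed for spherical models in \cite{CKLP} and, recently, in \cite{FU}. In these models, the mean-field equations close on two functions of two times, and they are analysed numerically or under an ansatz for their long-time behaviour. The heuristic mechanism is that a memory of the remote past requires a marginality condition which, for $\gamma<1$, is incompatible with stability. Our proof makes a version of this mechanism rigorous. For \eqref{eq:LV}, the mean-field equations of \cite{RBBC} involve a nonlinear process with memory and do not close, and we never determine their long-time behaviour. Instead we look at a single time, and we decompose the abundance vector according to the number of multiplications by $J$ on which it depends.

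The limit space in which we do this encodes the Gaussian conditioning technique of Bolthausen \cite{Bolt} and Bayati and Montanari \cite{BM}, which Gueddari, Hachem and Najim \cite{GHN} extended to the matrices considered here. It is close to the tree basis of Jones and Pesenti \cite{JP}. Martingale decompositions of the output of an algorithm are familiar from the work of Montanari \cite{Mon}. In spirit, Theorem~\ref{thm:main} is also related to the result of Huang and Sellke \cite{HuS} that stable local optima of spin glasses are hard to find. In contrast with the symmetric setting, we have to exclude marginal equilibria as well.

Let us also say what we do not prove. As in \cite{RBBC}, the limit $N\to\infty$ is taken at a fixed time horizon. If stable equilibria exist, a finite community may eventually find one, and it would be interesting to know whether this takes exponentially long. We do not show that a Lyapunov exponent is positive, and Theorem~\ref{thm:turnover} gives only upper bounds on the turnover times. We do not treat $\sigma\leq\sigma_c$. The assumption $\gamma\geq0$ enters through a monotonicity property in Lemma~\ref{lem:response}.

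\subsection*{Overview of the proof section.}
We first construct the limit space and prove Proposition~\ref{prop:bounded}. We then reduce Theorem~\ref{thm:main} to two statements: the limit space contains no approximate equilibria with a diffuse field, and the trajectory can be approximated in the limit space. These are proved in Sections~\ref{sec:static} and~\ref{sec:approx}. Theorem~\ref{thm:turnover} is derived last.

\section{Proofs}

\subsection{Preparatory and auxiliary results}
We need two standard bounds on $J$.

\begin{lemma}\label{lem:matrix}
There is $\alpha=\alpha(\sigma)>0$ such that, with high probability, $J$ has operator norm at most $3$ and every principal submatrix of $\sigma J$ with at most $\alpha N$ rows has operator norm at most $1/4$.
\end{lemma}
\begin{proof}
We can write $J=\theta_1\Gamma+\theta_2\Gamma^{\mathsf T}$, where $\Gamma$ has i.i.d.\ $\mathcal N(0,1/N)$ entries, $\theta_1,\theta_2\geq0$, $\theta_1^2+\theta_2^2=1$ and $2\theta_1\theta_2=\gamma$. In particular, $\theta_1+\theta_2\leq\sqrt2$. A given $m\times m$ submatrix of $\Gamma$ has norm larger than $2\sqrt{m/N}+s$ with probability at most $\mathrm e^{-Ns^2/2}$, see \cite[Theorem~II.13]{DS}. Taking $m=N$ and $s=1/10$ gives the first claim. For the second, take $m=\lfloor\alpha N\rfloor$ and $s=1/(12\sigma)$, and sum over the at most $(\mathrm e/\alpha)^{\alpha N}$ index sets, with $\alpha$ small.
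\end{proof}

Statements about $x(t)$ are made on the event of Lemma~\ref{lem:matrix}. On this event, $g$ and $\res$ are Lipschitz with constant
\[
\Lambda=1+3\sigma+|\mu|.
\]

We next construct the limit space. Let $\cF_0$ be generated by a uniform random variable, and put $\cH_{-1}=\{0\}$ and $\cH_k=L^2(\cF_k)$. Given $\cF_k$, we adjoin a centred Gaussian family $(\Xi V)$, indexed by $V\in\cH_k\ominus\cH_{k-1}$, which is independent of $\cF_k$ and has covariance $\E[\Xi V\,\Xi V']=\E[VV']$. We let $\cF_{k+1}$ be generated by $\cF_k$ and this family. Let $\cH=L^2(\bigvee_k\cF_k)$, with norm $\|\cdot\|$, probability $\PP$ and expectation $\E$. Then $\Xi$ extends to a linear isometry from $\cH$ into itself, whose range is a centred Gaussian family independent of $\cF_0$.

Write $\E_k$ for the conditional expectation given $\cF_k$, with $\E_{-1}=0$, and $\Q_k=I-\E_k$. For $k\geq0$, the variable $\Xi\E_{k-1}V$ is $\cF_k$-measurable, while the family $\Xi\Q_{k-1}\cH$ is independent of $\cF_k$. Hence
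\begin{equation}\label{eq:shift}
\Q_k\Xi=\Xi\Q_{k-1}\qquad\text{and}\qquad\Q_{k-1}\Xi^*=\Xi^*\Q_k,\qquad k\geq0.
\end{equation}
The counterparts of $J$ and $A$ are the bounded operators
\[
\JJ=\Xi+\gamma\,\Xi^*\qquad\text{and}\qquad\sA V=\sigma\JJ V-\mu\E V.
\]
One should think of $V\in\cH$ as a typical coordinate of a vector $v$, of $\Xi V$ as the Gaussian part of $Jv$, and of $\gamma\Xi^*V$ as the reaction of the community to a species. Lemma~\ref{lem:coupling} makes this precise.

The boundedness statement needs only Lemma~\ref{lem:matrix}.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Split $x\in(0,\infty)^N$ into $p=x\1\{x>\bar x/\alpha\}$ and $q=x-p$. Then $p$ has at most $\alpha N$ nonzero coordinates and $\|q\|^2\leq\bar x^2/\alpha$. Therefore
\[
\langle x,\sigma Jx\rangle\leq\tfrac14\|p\|^2+6\sigma\|p\|\|q\|+3\sigma\|q\|^2\leq\tfrac12\|x\|^2+\mu_0\bar x^2,\qquad\mu_0=(36\sigma^2+3\sigma)/\alpha.
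\]
Averaging \eqref{eq:LV} over the species gives, for every $\mu$,
\begin{equation}\label{eq:energy}
\tfrac{\dd}{\dd t}\bar x\leq\bar x+\lambda-\tfrac12\|x\|^2+(\mu_0-\mu)\bar x^2.
\end{equation}
Since $\|x\|\geq\bar x$, the right-hand side is negative if $\mu\geq\mu_0$ and $\bar x>2+2\lambda$.
\end{proof}

\subsection{Distance from equilibrium via the limit space}
We compare \eqref{eq:LV} with a system in $\cH$ whose interaction field is updated only at multiples of a time step $\tau\in(0,1]$. Let $Y_0\in\cH_0$ have the law of $x_1(0)$, and put $Y(t)=Y_0$ for $t\leq0$. For $k\geq0$, define recursively
\begin{equation}\label{eq:scheme}
Z_k=\frac1\tau\int_{(k-1)\tau}^{k\tau}Y(t)\,\dd t,\qquad H_k=\sA Z_k,\qquad\dot Y=Y(1-Y+H_k)+\lambda\quad\text{on }[k\tau,(k+1)\tau].
\end{equation}
On this interval, $Y$ is positive, monotone in $t$, and at most $\max\{Y(k\tau),1+\lambda+|H_k|\}$. In particular, all these variables lie in $\cH$. We write $\xi_k=\Xi Z_k$.

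\begin{lemma}\label{lem:response}
For each $k$, the variable $Z_k$ is a function of $Y_0,\xi_0,\dots,\xi_{k-1}$ that is nondecreasing in every $\xi_j$, and there are numbers $R_{kj}\geq0$ with $\Xi^*Z_k=\sum_{j<k}R_{kj}Z_j$. Moreover, $\PP(\JJ Z_k\in I)\leq|I|/\|Z_k\|$ for every interval $I$.
\end{lemma}
\begin{proof}
We use induction on $k$, noting that $\Xi^*Z_0=0$. For $m<k$ we have
\begin{equation}\label{eq:field}
H_m=\sigma\xi_m+\gamma\sigma\sum_{l<m}R_{ml}Z_l-\mu\E Z_m.
\end{equation}
Regard $R_{ml}$ and $\E Z_m$ as constants. Then \eqref{eq:scheme} and \eqref{eq:field} define $Y(t)$, for $t\leq k\tau$, as a smooth function of $(\xi_0,\dots,\xi_{k-1})\in\R^k$ with at most linear growth. Fix $j<k$ and write $\partial_j$ for the derivative in $\xi_j$. The function $\omega(t)=\partial_j\log Y(t)$ vanishes for $t\leq j\tau$ and satisfies, on $[m\tau,(m+1)\tau]$,
\begin{equation}\label{eq:omega}
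\dot\omega=-\Big(Y+\frac\lambda Y\Big)\omega+\sigma\1\{m=j\}+\gamma\sigma\sum_{l<m}R_{ml}\,\partial_jZ_l,\qquad\tau\,\partial_jZ_l=\int_{(l-1)\tau}^{l\tau}Y\omega\,\dd t.
\end{equation}
Since $\gamma\geq0$, it follows step by step that $\omega$ is nonnegative and grows at most polynomially in $\xi$. Gaussian integration by parts gives $\E[Z_k\,\Xi V]=\sum_{j<k}\E[\partial_jZ_k]\,\E[Z_jV]$ for all $V\in\cH$. This is the claimed formula, with $R_{kj}=\E[\partial_jZ_k]\geq0$.

For the last claim, write $\xi_j=c_j\xi_k+\xi_j'$, where $(\xi'_j)_{j<k}$ is independent of $\xi_k$ and $c_j=\E[Z_jZ_k]/\|Z_k\|^2\geq0$. Given $Y_0$ and $(\xi_j')_{j<k}$, the variable $\JJ Z_k$ equals $\xi_k$ plus a nondecreasing function of $\xi_k$. It therefore lies in $I$ only if $\xi_k$ lies in a set of length at most $|I|$, and the density of $\xi_k$ is at most $1/\|Z_k\|$.
\end{proof}

Theorem~\ref{thm:main} rests on the next two propositions. The first is a statement about the equilibrium equation alone, and it is the only place where $\sigma>\sigma_c$ is used. The second connects the limit space with the finite system.

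\begin{prop}\label{prop:static}
There is $c_0=c_0(\gamma,\sigma)>0$ with the following property. Let $X\in\cH$ with $\|X\|=1$, and suppose that $H=\JJ X$ satisfies $\PP(H\in I)\leq|I|$ for all intervals $I$. Then
\[
\|X-\sigma(H-a)_+\|\geq c_0\qquad\text{for all }a\in\R.
\]
\end{prop}

\begin{prop}\label{prop:approx}
Let $\lambda\geq0$, $K,T<\infty$ and $\varepsilon>0$. There are $\tau\in(0,1]$, an integer $k_*\geq1$ and random vectors $z_0,\dots,z_{k_*-1}\in\R^N$ such that $\|z_k\|\to\|Z_k\|$ and $\res(z_k)\to\|Z_k-(1+\sA Z_k)_+\|$ in probability and, with high probability,
\[
\min_{k<k_*}\|x(t)-z_k\|\leq2\,\res(x(t))+\varepsilon\qquad\text{for all }t\leq T\wedge T_K.
\]
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r_k=\|Z_k-(1+\sA Z_k)_+\|$. By Lemma~\ref{lem:response}, Proposition~\ref{prop:static} applies to $X=Z_k/\|Z_k\|$. With $a=(\mu\E Z_k-1)/(\sigma\|Z_k\|)$, it gives $r_k\geq c_0\|Z_k\|$. We also have $r_k\geq1-\Lambda\|Z_k\|$. Hence
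\[
r_k\geq c_1(1+\|Z_k\|),\qquad c_1=c_0/(1+\Lambda+c_0)\leq1,
\]
for all $k$ and $\tau$. Apply Proposition~\ref{prop:approx}. With high probability, $\res(z_k)\geq c_1(1+\|z_k\|)-\varepsilon$ for all $k<k_*$. For $t\leq T\wedge T_K$ and the minimising $k$, we obtain
\[
c_1\big(1+\|x(t)\|\big)\leq\res(x(t))+(\Lambda+1)\|x(t)-z_k\|+\varepsilon\leq(2\Lambda+3)\,\res(x(t))+(\Lambda+2)\varepsilon.
\]
The choice $\varepsilon=c_1/(2\Lambda+4)$ proves the theorem with $c=c_1/(4\Lambda+6)$.
\end{proof}

\subsection{Absence of equilibria in the limit space}\label{sec:static}
In this section, we prove Proposition~\ref{prop:static}. The cavity method assumes that the reaction $\Xi^*X$ is a multiple of $X$, and it finds that the resulting solution is unstable above $\sigma_c$. We show that an approximate equilibrium in $\cH$ has to be both of this form and stable. We start with the last small part of the variance of $X$ that is revealed by the filtration. On this part the equation is almost linear, and a component of the reaction orthogonal to $X$ can reproduce itself only up to a factor $\gamma$. This yields proportionality on the last part, together with the stability inequality. We then propagate the proportionality backwards through the filtration.

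\begin{proof}[Proof of Proposition~\ref{prop:static}]
Suppose that the claim fails. Then there are sequences $X=X^{(n)}$ and $a=a^{(n)}$ as in the statement for which
\[
\cE=X-\sigma(H-a)_+\longrightarrow0\qquad\text{in }\cH.
\]
We suppress the index $n$ and pass to subsequences freely. The symbol $o(1)$ refers to $n\to\infty$, and to the norm of $\cH$ for random terms. Constants $C$ depend only on $\sigma$, and $G$ is a standard normal variable. The assumption on $H$ and Chebyshev's inequality give
\begin{equation}\label{eq:small}
\PP\big(|H-a|\leq|V|\big)\leq3\|V\|^{2/3}\qquad\text{for all }V\in\cH.
\end{equation}

Suppose that $\PP(H>a)\to0$. The norm $\|\Xi^*X\|$ is the supremum of $\E[XG']$ over standard normal variables $G'\in\Xi\cH$, so it is at most $C\,\PP(H>a)^{1/4}+o(1)=o(1)$. Then $H=\Xi X+o(1)$, where $\Xi X$ is standard normal. This forces $a\to\infty$ and $(H-a)_+\to0$, contradicting $\|X\|=1$. We may thus assume that $\PP(H>a)\to\phi>0$. Since $\|H\|\leq2$ and $\sigma\|(H-a)_+\|\to1$, the sequence $a$ is bounded, and we assume that $a\to a_*$.

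\medskip\noindent\emph{Step 1: Choice of a level.}
Let $v_l=\|\Q_lX\|^2$, so that $1=v_{-1}\geq v_0\geq v_1\geq\dots$ and $v_l\to0$ as $l\to\infty$. By \eqref{eq:shift},
\begin{equation}\label{eq:QH}
\Q_lH=\Xi\Q_{l-1}X+\gamma\,\Xi^*\Q_{l+1}X,\qquad l\geq0.
\end{equation}
The first term is $\mathcal N(0,v_{l-1})$ and independent of $\cF_l$. The second has norm at most $\sqrt{v_{l+1}}$.

If $l=l_n\geq0$ and $v_l=o(1)$, then also $v_{l-1}=o(1)$. Indeed, \eqref{eq:QH} then gives $X=\sigma(\E_lH-a+\Xi\Q_{l-1}X)_++o(1)$. As $\E_lH-a$ is bounded in $\cH$, the expected conditional variance of this expression given $\cF_l$ is bounded away from zero if $v_{l-1}$ is.

For $\delta\in(0,1)$, let $k=k_n(\delta)\geq1$ be the smallest index with $v_{k-1}\leq\delta$, and put $v=v_{k-1}$. Since $v_{k-2}>\delta$, the previous paragraph shows that
\begin{equation}\label{eq:vlower}
\liminf_{n\to\infty}v>0\qquad\text{for every fixed }\delta.
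\end{equation}
Define $b\in\R$ and $W,\zeta\in\cH$ by
\[
W=\Xi^*X-bX,\qquad\zeta=\Q_{k-1}W,\qquad\E[\zeta\,\Q_{k-1}X]=0.
\]
As $\|\Q_{k-1}\Xi^*X\|\leq\sqrt{v_k}\leq\sqrt v$, we have $|b|\leq1$ and $\beta:=\|\zeta\|/\sqrt v\leq1$. Put
\[
G_1=\Xi\Q_{k-1}X/\sqrt v,\qquad G_2=\Xi\zeta/\|\zeta\|,
\]
with $G_2=0$ if $\zeta=0$. Apart from this case, $G_1$ and $G_2$ are independent standard normal variables, and they are independent of $\cF_k$. By the definition of the adjoint,
\begin{equation}\label{eq:XG}
\E[XG_1]=b\sqrt v,\qquad\E[XG_2]=\|\zeta\|.
\end{equation}

\medskip\noindent\emph{Step 2: The stability inequality.}
We claim that there are $b_*$ and $\nu_*=1-\gamma\sigma b_*$ such that
\begin{equation}\label{eq:stability}
\lim_{\delta\to0}\limsup_{n\to\infty}|b-b_*|=0,\qquad b_*\nu_*=\sigma\phi,\qquad\sigma^2\phi\leq\nu_*^2,\qquad\tfrac12<\nu_*\leq1.
\end{equation}
For $j=1,2$, let $u_j=\E_k[XG_j]/\sqrt v$ and $w_j=\E_k[WG_j]/\sqrt v$. By \eqref{eq:XG}, the conditional Bessel inequality, and the bounds $v_k\leq v$ and $\|\Q_kW\|\leq\|\zeta\|$,
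\begin{equation}\label{eq:bessel}
\E u_1=b,\qquad\E u_2=\beta,\qquad\E[u_1^2+u_2^2]\leq1,\qquad\E[w_1^2+w_2^2]\leq\beta^2.
\end{equation}
Let $D=\sigma\1\{\E_kH>a\}$ and $B=\{|H-a|\leq|\Q_kH|\}$. Outside $B$, the variables $H-a$ and $\E_kH-a$ have the same sign. Hence
\[
\big|X-\sigma(\E_kH-a)_+-D\,\Q_kH\big|\leq|\cE|+\sigma|\Q_kH|\1_B.
\]
By \eqref{eq:QH} and \eqref{eq:small}, we have $\|\Q_kH\|\leq2\sqrt v$ and $\PP(B)\leq C\delta^{1/3}$. We multiply by $G_j$, condition on $\cF_k$ and use $H=\Xi X+\gamma bX+\gamma W$. This gives
\[
\E\big|u_j-D\big(\1\{j=1\}+\gamma bu_j+\gamma w_j\big)\big|\leq\|\cE\|/\sqrt v+C\delta^{1/12}.
\]

Now let $\delta\to0$ and $n\to\infty$ jointly, with $n$ so large that $\|\cE\|/\sqrt v\to0$, as \eqref{eq:vlower} allows. Along a subsequence, $b$, $\beta$ and the law of $(D,u_1,u_2,w_1,w_2)$ converge, and we use the same letters for the limits. They satisfy \eqref{eq:bessel}, by uniform integrability and Fatou's lemma. Moreover, $D\in\{0,\sigma\}$ equals $\sigma$ with probability $\phi$, and almost surely
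\[
(u_1,u_2)=D\cdot\big(1+\gamma bu_1+\gamma w_1,\ \gamma bu_2+\gamma w_2\big).
\]
The two vectors are parallel, so their determinant vanishes. That is,
\begin{equation}\label{eq:det}
u_2=\gamma\,(u_1w_2-u_2w_1).
\end{equation}
Taking expectations and using \eqref{eq:bessel} and the Cauchy--Schwarz inequality yields $\beta\leq\gamma\beta$. Since $\gamma<1$, we obtain $\beta=0$ and thus $w_1=0$.

With $\nu=1-\gamma\sigma b$, it follows that $u_1\nu=\sigma$ on $\{D=\sigma\}$ and $u_1=0$ elsewhere. Hence $\nu\neq0$, and \eqref{eq:bessel} gives $b\nu=\sigma\phi$ and $\sigma^2\phi\leq\nu^2$. Consequently,
\[
\nu(1-\nu)=\gamma\sigma^2\phi\in[0,\gamma\nu^2],
\]
so $1/(1+\gamma)\leq\nu\leq1$. The equation $\nu(1-\nu)=\gamma\sigma^2\phi$ has at most one root in $[\frac12,\infty)$. The limits $\nu$ and $b=\sigma\phi/\nu$ therefore do not depend on the subsequence, and \eqref{eq:stability} follows.

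\medskip\noindent\emph{Step 3: Proportionality at the last levels.}
We return to the sequences and write $\nu=1-\gamma\sigma b$. By \eqref{eq:stability}, we have $\nu\geq1/2$ if $\delta$ is small and $n$ is large. Define
\[
F(u)=\frac\sigma\nu(u-a)_+,\qquad U=\Xi X+\gamma W,\qquad U^0=H-\gamma b\sigma(H-a)_+=U+\gamma b\,\cE.
\]
Then $U^0-a=\nu(H-a)_+-(H-a)_-$. In particular, $F(U^0)=\sigma(H-a)_+$, and $U^0-a$ has the sign of $H-a$ and at least half its modulus. Together with \eqref{eq:small}, this shows that
\begin{equation}\label{eq:cavity}
X=F(U)+o(1),\qquad\PP\big(\{U'>a\}\,\triangle\,\{H>a\}\big)\leq C\|U'-U\|^{2/3}+o(1),
\end{equation}
uniformly in $U'\in\cH$.

Let $U'=\E_kU+\sqrt v\,G_1$. Then $U-U'=\gamma\Q_kW$ has norm at most $\gamma\|\zeta\|\leq\sqrt\delta$, and $F(U')$ is independent of $G_2$. With $S=\{U>a\}\cup\{U'>a\}$, we deduce from \eqref{eq:XG} and \eqref{eq:cavity} that
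\[
\|\zeta\|=\E\big[(F(U)-F(U'))G_2\big]+o(1)\leq\frac{\gamma\sigma}\nu\,\|G_2\1_S\|\,\|\zeta\|+o(1).
\]
The event $S$ differs from $\{\E_kH>a\}$, which is independent of $G_2$, by an event of probability at most $C\delta^{1/3}+o(1)$. Hence $\|G_2\1_S\|^2\leq\phi+C\delta^{1/6}+o(1)$. Since $\gamma\sigma\sqrt\phi/\nu_*\leq\gamma<1$ by \eqref{eq:stability}, the coefficient of $\|\zeta\|$ on the right-hand side is at most $(1+\gamma)/2$ for small $\delta$ and large $n$. We fix such a $\delta$ from now on and conclude that
\begin{equation}\label{eq:start}
\Q_{k-1}W=o(1).
\end{equation}

\medskip\noindent\emph{Step 4: Backward induction.}
Suppose that $l=l_n\in\{0,\dots,k\}$ satisfies $\Q_lW=o(1)$, and let now $U'=\E_lU+\Xi\Q_{l-1}X=U+o(1)$. By \eqref{eq:cavity}, we have $X=F(U')+o(1)$ and $\PP(U'>a)\to\phi$. For $V\in\Q_{l-1}\cH$, Gaussian integration by parts given $\cF_l$ yields
\[
\E[F(U')\,\Xi V]=\frac\sigma\nu\,\PP(U'>a)\,\E[V\,\Q_{l-1}X].
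\]
Therefore
\begin{equation}\label{eq:back}
\Q_{l-1}\Xi^*X=\frac{\sigma\phi}\nu\,\Q_{l-1}X+o(1).
\end{equation}
Take first $l=k$. Comparing with \eqref{eq:start} and using \eqref{eq:vlower}, we find $b\nu\to\sigma\phi$. As $\nu\geq1/2$, this implies $\nu\to\nu_*$ and $b\to b_*$. Thus \eqref{eq:back} says that $\Q_lW=o(1)$ implies $\Q_{l-1}W=o(1)$.

It remains to bound the number of induction steps. The function $\psi(y)=\PP(y+G>0)-\operatorname{Var}((y+G)_+)$ is continuous. It is strictly positive, because the Gaussian Poincar\'e inequality is an equality only for affine functions. For $l$ as above,
\[
v_l=\|\Q_lF(U')\|^2+o(1)=\frac{\sigma^2}{\nu_*^2}\,v_{l-1}\bigg(\phi-\E\,\psi\Big(\frac{\E_lU-a}{\sqrt{v_{l-1}}}\Big)\bigg)+o(1).
\]
Since $v_{l-1}\geq v$ and $\|U\|\leq3$, the argument of $\psi$ is bounded in $\cH$ by \eqref{eq:vlower}, uniformly in $l$. Together with $\sigma^2\phi\leq\nu_*^2$, this gives $v_l\leq(1-\kappa)v_{l-1}+o(1)$ for some $\kappa\in(0,1)$ that does not depend on $l$. If $k_n$ were unbounded, we could iterate this $j$ times along a subsequence and obtain $\liminf v\leq(1-\kappa)^j$ for every $j$, contradicting \eqref{eq:vlower}. Hence $k_n$ is bounded, and finitely many induction steps give $W=\Q_{-1}W=o(1)$.

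\medskip\noindent\emph{Step 5: The threshold.}
We now have $U=\Xi X+o(1)$, where $\Xi X$ is standard normal. Let $s=\|(G-a_*)_+\|$. By \eqref{eq:cavity} and $\|X\|=1$,
\[
\nu_*=\sigma s\qquad\text{and}\qquad\phi=\PP(G>a_*).
\]
The inequality $\sigma^2\phi\leq\nu_*^2$ becomes $\phi\leq s^2$. Integration by parts gives $s^2=\phi-a_*\E(G-a_*)_+$. Hence $a_*\leq0$ and $s^2\geq\phi\geq1/2$. The function $s\mapsto s+\gamma/(2s)$ is increasing for $s^2\geq1/2$, so
\[
1=\nu_*+\frac{\gamma\sigma^2\phi}{\nu_*}\geq\sigma\Big(s+\frac\gamma{2s}\Big)\geq\frac{\sigma(1+\gamma)}{\sqrt2}.
\]
This contradicts $\sigma>\sigma_c(\gamma)$.
\end{proof}

\subsection{Approximation of the trajectory in the limit space}\label{sec:approx}
In this section, we prove Proposition~\ref{prop:approx}. The vector field in \eqref{eq:LV} is not globally Lipschitz, and we control only the mean abundance. We therefore first show that the system \eqref{eq:scheme} has Gaussian tails, uniformly in $\tau$. We then realise it by vectors with i.i.d.\ coordinates and compare these with $x(t)$.

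We may assume that $T\geq1$ and $K\geq1+\operatorname{ess\,sup}Y_0$. Let $k_*\geq1$ be the largest integer such that $k_*\leq\lceil T/\tau\rceil$ and $\E Z_k\leq2K$ for all $k<k_*$. In this section, constants $C$ may depend on $\gamma,\sigma,\mu,\lambda,K,T$ and the law of $Y_0$, but not on $\tau$, $N$ or the parameter $M$ introduced below. We use the sub-Gaussian norm $\sg V=\sup_{p\geq1}p^{-1/2}\|V\|_{L^p}$.

\begin{lemma}\label{lem:tails}
We have $\sg{H_k}\leq C$ for all $k<k_*$ and $\sg{Y(t)}\leq C$ for all $t\leq k_*\tau$.
\end{lemma}
\begin{proof}
We begin with two bounds on the coefficients $R_{kj}$, for $j<k<k_*$. The first is
\begin{equation}\label{eq:short}
R_{kj}\leq2K\sigma\tau\qquad\text{if }(k-j)\tau\leq1/(2K\sigma^2).
\end{equation}
We use induction on $k-j$. Integrating \eqref{eq:omega} up to $t\in[(k-1)\tau,k\tau]$ gives
\[
\omega(t)+\int_{j\tau}^tY\omega\leq\sigma\tau+\sum_{j<l<k}\Big(\gamma\sigma\sum_{l<m<k}R_{ml}\Big)\int_{(l-1)\tau}^{l\tau}Y\omega.
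\]
By the induction hypothesis, each bracket is at most one. Hence $\omega(t)\leq\sigma\tau$ and $R_{kj}\leq\sigma\tau\E Z_k$, which proves \eqref{eq:short}.

For the second bound, note that $\frac{\dd}{\dd t}\log Y\geq H_m-Y$ on $[m\tau,(m+1)\tau]$, and that $\E H_m\geq-2K|\mu|$ for $m<k_*$ by \eqref{eq:field}. Thus $\E\log Y(t)\geq\E\log Y_0-2K(1+|\mu|)T$ for $t\leq(k_*-1)\tau$. By Jensen's inequality, $\E Z_j\geq1/C$ for all $j<k_*$, and therefore
\begin{equation}\label{eq:long}
\sum_{j<k}R_{kj}\leq C\sum_{j<k}R_{kj}\E Z_j=C\,\E[\Xi^*Z_k]\leq C\|Z_k\|.
\end{equation}

Let $S_k=1+\max_{0\leq j\leq k}\sg{H_j}$, with $S_k=1$ for $k<0$. These numbers are finite, because $H_j$ grows at most linearly in the Gaussian variables. We claim that there is $C_0\geq1$, independent of $\tau$, with
\begin{equation}\label{eq:Ytail}
\sg{Y(t)}\leq C_0S_k\qquad\text{for }t\leq(k+1)\tau.
\end{equation}
Indeed, $V=1+Y$ satisfies $\dot V\leq V(\Theta-V)$, where $\Theta(t)=3+\lambda+|H_{\lfloor t/\tau\rfloor}|$. Hence
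\[
\frac1{V(t)}\geq\exp\Big(-\int_s^t\Theta\Big)\Big(\frac1{V(s)}+t-s\Big),\qquad0\leq s\leq t.
\]
For $u\geq K$ and $s=(t-1/u)_+$, the last bracket is at least $1/u$. So $V(t)>\mathrm eu$ implies $u\int_s^t\Theta>u$. By Minkowski's inequality, $\sg{u\int_s^t\Theta}\leq(3+\lambda)S_k$. Thus $\PP(V(t)>\mathrm eu)\leq2\exp(-u^2/(CS_k^2))$ for $u\geq K$, which gives \eqref{eq:Ytail}.

Put $\theta=1/(4K\sigma^2C_0)$ and $q=\lceil\theta/\tau\rceil$. In the formula \eqref{eq:field} for $H_k$, we use \eqref{eq:short} for the terms with $k-j<q$ and \eqref{eq:long} for the others. Together with \eqref{eq:Ytail}, this yields
\[
\sg{H_k}\leq\sigma\|Z_k\|+2K|\mu|+\tfrac12S_k+C\|Z_k\|S_{k-q},\qquad k<k_*.
\]
By H\"older's inequality, $\|Z_k\|\leq(\E Z_k)^{1/4}\|Z_k\|_{L^3}^{3/4}\leq CS_k^{3/4}$. As $S_k$ is nondecreasing in $k$, we obtain $S_k\leq\frac12S_k+CS_k^{3/4}S_{k-q}$, and so $S_k\leq CS_{k-q}^4$. At most $T/\theta+1$ iterations give $S_{k_*-1}\leq C$, and \eqref{eq:Ytail} completes the proof.
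\end{proof}

The next lemma is the conditioning argument of \cite{Bolt,BM,GHN}, in the form that we need.

\begin{lemma}\label{lem:coupling}
Fix $\tau$. There are random vectors $y(t)$, $t\leq k_*\tau$, and $z_k,h_k$, $k<k_*$, in $\R^N$ whose coordinates are $N$ independent copies of $(Y(t),Z_k,H_k)_{t,k}$, such that $y(0)=x(0)$ and $\|Az_k-h_k\|\to0$ in probability for every $k<k_*$.
\end{lemma}
\begin{proof}
Apply the Gram--Schmidt procedure to $Z_0,\dots,Z_{k_*-1}$, skipping linearly dependent elements. Call the result $B_1,\dots,B_m$, and let $G_l=\Xi B_l$. These are independent standard normal variables, independent of $Y_0$. By Lemma~\ref{lem:response}, we have $B_l=f_l(Y_0,G_1,\dots,G_{l-1})$ for some function $f_l$. In particular, $B_l$ is independent of $\Xi V$ whenever $V$ is orthogonal to $B_1,\dots,B_{l-1}$. Hence
\begin{equation}\label{eq:JB}
\JJ B_l=G_l+\gamma\sum_{j<l}\E[B_lG_j]\,B_j.
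\end{equation}

We construct independent standard Gaussian vectors $g_1,\dots,g_m\in\R^N$, independent of $x(0)$, by induction. Given $g_1,\dots,g_{l-1}$, let $b_l=f_l(x(0),g_1,\dots,g_{l-1})$, and let $q_1,\dots,q_l$ be the orthonormalisation of $b_1,\dots,b_l$ with respect to $\langle\cdot,\cdot\rangle$, completed arbitrarily in case of degeneracy. By the law of large numbers, $\|q_l-b_l\|\to0$ in probability.

The law of $J$ is invariant under orthogonal conjugation, and each entry is correlated only with its transpose. Conditionally on $x(0),Jq_1,\dots,Jq_{l-1}$, the vector $Jq_l$ is therefore Gaussian with mean $\gamma\sum_{j<l}\langle q_l,Jq_j\rangle q_j$. Its covariance matrix has eigenvalue $1-\gamma^2$ on the span of $q_1,\dots,q_{l-1}$, eigenvalue $1+\gamma$ on $q_l$, and eigenvalue one on the orthogonal complement. Let $g_l$ be the standardisation of $Jq_l$ by this mean and covariance. It is a standard Gaussian vector, independent of the conditioning, and
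\[
\Big\|Jq_l-g_l-\gamma\sum_{j<l}\langle q_l,Jq_j\rangle q_j\Big\|\to0\qquad\text{in probability}.
\]
For $j<l$, the same relation with index $j$ and the law of large numbers give $\langle q_l,Jq_j\rangle=\langle q_l,g_j\rangle+o(1)\to\E[B_lG_j]$. Thus $Jb_l$ is asymptotically equal to the coordinatewise copy of \eqref{eq:JB}.

Finally, $Y(t)$, $Z_k$ and $H_k$ are functions of $(Y_0,G_1,\dots,G_m)$. Define $y(t)$, $z_k$ and $h_k$ by applying these functions to $(x(0),g_1,\dots,g_m)$. The claim follows by linearity and $\bar z_k\to\E Z_k$.
\end{proof}

In the comparison with $x(t)$, we truncate the abundances at a level $M$. Below this level, errors grow at rate $CM$, which the Gaussian tails compensate. The species above this level are so few that their self-regulation dominates their mutual interactions.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take the vectors of Lemma~\ref{lem:coupling}. The convergence of $\|z_k\|$ and $\res(z_k)$ follows from the law of large numbers. Put $z(t)=z_k$ and $h(t)=h_k$ with $k=\min\{\lfloor t/\tau\rfloor,k_*-1\}$. By Lemma~\ref{lem:tails} and \eqref{eq:scheme}, we have $\|Y((k+1)\tau)-Y(k\tau)\|\leq C\tau$ for $k<k_*$. Recall that $Y$ is monotone on each time step. By Lemmas~\ref{lem:tails} and~\ref{lem:coupling} and the law of large numbers, for every $M\geq K$, with high probability and for all $t\leq k_*\tau$,
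\begin{equation}\label{eq:eta}
\|y-z\|+\|Ay-h\|+\|(y-M)_+\|+\|(h+1+\lambda-M)_+\|\leq\eta:=C\big(\tau+\mathrm e^{-M^2/C}\big).
\end{equation}

Let $M\geq K\max\{1,1/\alpha,4|\mu|\}$ and consider $t\leq k_*\tau\wedge T_K$. Define
\[
\ell=\log x-\log y,\qquad p=(x-M)_+,\qquad d=(x\wedge M)-y,\qquad\rho=M\|\ell\|+\eta.
\]
Then $x-y=p+d$, and $\|d\|\leq\rho$ because $|d|\leq M|\ell|+(y-M)_+$. At most $KN/M$ coordinates of $p$ are nonzero. By Lemma~\ref{lem:matrix} and the choice of $M$, the corresponding principal submatrix of $A$ has norm at most $1/2$. Writing $Ax=Ap+Ad+(Ay-h)+h$, we obtain
\begin{equation}\label{eq:abundant}
\big\|\1\{p>0\}\,(Ax+1+\lambda-M)_+\big\|\leq\tfrac12\|p\|+\Lambda\rho.
\end{equation}
Let $\Psi=N^{-1}\sum_i\int_0^{x_i}(s-M)_+\,s^{-1}\dd s$. By \eqref{eq:LV} and \eqref{eq:abundant},
\[
\dot\Psi=\langle p,g(x)+\lambda/x\rangle\leq\langle p,Ax+1+\lambda-M\rangle-\|p\|^2\leq-\tfrac12\|p\|^2+\Lambda\rho\|p\|.
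\]
Moreover, $\dot\ell=-(x-y)(1+\lambda/(xy))+A(x-y)+(Ay-h)$, and the first term has the sign of $-\ell$. Hence $\frac{\dd}{\dd t}M\|\ell\|^2\leq C\rho(\|p\|+\rho)$. Adding the two inequalities gives
\[
\frac{\dd}{\dd t}\big(\Psi+M\|\ell\|^2\big)\leq C\rho^2\leq CM\big(\Psi+M\|\ell\|^2\big)+C\eta^2.
\]
Both $\Psi$ and $\ell$ vanish at time zero, so Gronwall's inequality yields $\rho\leq\eta\,\mathrm e^{CM}$. In view of \eqref{eq:eta}, we can choose first $M$ large and then $\tau$ small so that, with high probability,
\[
\rho\leq\min\{\varepsilon,1\}/(2\Lambda+2)\qquad\text{for all }t\leq k_*\tau\wedge T_K.
\]

We next check that $T\wedge T_K\leq k_*\tau$ with high probability. This is clear if $k_*=\lceil T/\tau\rceil$. Otherwise $\E Z_{k_*}>2K$, so with high probability the average of $\bar y$ over $[(k_*-1)\tau,k_*\tau]$ exceeds $2K$. But $\bar y\leq\bar x+\|d\|\leq K+1\leq2K$ up to time $k_*\tau\wedge T_K$. Hence $T_K<k_*\tau$.

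Finally, $p\leq|x-(1+Ax)_+|+(1+Ax-M)_+$. By \eqref{eq:abundant}, this implies $\|p\|\leq2\,\res(x)+2\Lambda\rho$, and thus
\[
\|x-z\|\leq\|p\|+\|d\|+\eta\leq2\,\res(x)+(2\Lambda+2)\rho\leq2\,\res(x)+\varepsilon.\qedhere
\]
\end{proof}

\subsection{Turnover by absence of equilibria}
It remains to prove Theorem~\ref{thm:turnover}. A large residual means either that abundant species decline or that some species have a positive growth rate. A decline is visible after unit time. Growth becomes visible after a time comparable to the logarithm of the inverse abundance, and this produces the two window lengths.

\begin{proof}[Proof of Theorem~\ref{thm:turnover}]
We work on the events of Theorem~\ref{thm:main} and Lemma~\ref{lem:matrix}. Let $\lambda\leq1/2$, $\varepsilon\leq1$ and $L\geq2$. Suppose that $t+L\leq T\wedge T_K$ and $\|x(s)-x(t)\|\leq\varepsilon$ for all $s\in[t,t+L]$. Write $g(s)=g(x(s))$ and $m=1+\|x(t)\|$. Then $\|g(t)\|\leq\Lambda m$ and $\|g(s)-g(t)\|\leq\Lambda\varepsilon$ on this window. Since $\min\{x,g_-\}^2\leq xg_-$,
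\begin{equation}\label{eq:split}
\res(x(t))^2\leq\langle x(t),g(t)_-\rangle+\|g(t)_+\|^2.
\end{equation}
To bound the first term, integrate \eqref{eq:LV} over $[t,t+1]$ and sum over the species with $g_i(t)<0$. This gives
\[
\langle x(t),g(t)_-\rangle\leq\varepsilon+\lambda+2\Lambda\varepsilon m.
\]
For the second term, $\frac{\dd}{\dd s}\log x\geq g$ implies $\int_{t+1}^{t+L}g\,\dd s\leq x(t+L)+(\log x(t+1))_-$. Hence
\[
\|g(t)_+\|\leq\Lambda\varepsilon+\frac{m+\|(\log x(t+1))_-\|}{L-1}.
\]
If $\lambda>0$, then $x(t+1)\geq\lambda\exp(-\int_t^{t+1}|g|\,\dd s)$, and so $\|(\log x(t+1))_-\|\leq\log(1/\lambda)+2\Lambda m$. If $\lambda=0$, then
\[
\|(\log x(t+1))_-\|\leq\|\log x(0)\|+\Lambda\int_0^{t+1}\big(1+\|x(s)\|\big)\,\dd s\leq C_K'(1+t)
\]
for a constant $C_K'$ that does not depend on $t$ or $T$. Here we used that, by \eqref{eq:energy}, the integral $\int_0^{t+1}\|x(s)\|^2\dd s$ is at most a $K$-dependent multiple of $1+t$.

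Now choose $\varepsilon$ and $\lambda_0$ small, and take $L=L(t)$ with $C$ and $C_K$ large. Then the right-hand side of \eqref{eq:split} is smaller than $c^2m^2$, where $c$ is the constant of Theorem~\ref{thm:main}. This is a contradiction, so the community moves by more than $\varepsilon$ within the window.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMN} I.~Akjouj, W.~Hachem, M.~Ma\"ida and J.~Najim. Equilibria of large random Lotka--Volterra systems with vanishing species: a mathematical approach. \emph{J. Math. Biol.} 89, 2024.

\bibitem{AB} T.~Arnoulx de Pirey and G.~Bunin. Many-species ecological fluctuations as a jump process from the brink of extinction. \emph{Phys. Rev. X} 14:011037, 2024.

\bibitem{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57:764--785, 2011.

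\bibitem{BBC} G.~Biroli, G.~Bunin and C.~Cammarota. Marginally stable equilibria in critical ecosystems. \emph{New J. Phys.} 20:083051, 2018.

\bibitem{Bolt} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325:333--366, 2014.

\bibitem{Bunin} G.~Bunin. Ecological communities with Lotka--Volterra dynamics. \emph{Phys. Rev. E} 95:042414, 2017.

\bibitem{CEN} M.~Clenet, H.~El~Ferchichi and J.~Najim. Equilibrium in a large Lotka--Volterra system with pairwise correlated interactions. \emph{Stochastic Process. Appl.} 153:423--444, 2022.

\bibitem{CS} A.~Crisanti and H.~Sompolinsky. Dynamics of spin systems with randomly asymmetric bonds: Langevin dynamics and a spherical model. \emph{Phys. Rev. A} 36:4922--4939, 1987.

\bibitem{CKLP} L.~F.~Cugliandolo, J.~Kurchan, P.~Le~Doussal and L.~Peliti. Glassy behaviour in disordered systems with nonrelaxational dynamics. \emph{Phys. Rev. Lett.} 78:350--353, 1997.

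\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces, Vol.~I}, pages 317--366. North-Holland, 2001.

\bibitem{FU} S.~Fournier and P.~Urbani. Chaos in high-dimensional dynamical systems with tunable non-reciprocity. arXiv:2601.04702, 2026.

\bibitem{Galla} T.~Galla. Dynamically evolved community size and stability of random Lotka--Volterra ecosystems. \emph{EPL} 123:48004, 2018.

\bibitem{GHN} M.-Y.~Gueddari, W.~Hachem and J.~Najim. Elliptic approximate message passing and an application to theoretical ecology. arXiv:2402.08271, 2024.

\bibitem{HS} J.~Hofbauer and K.~Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.

\bibitem{HuS} B.~Huang and M.~Sellke. Strong low degree hardness for stable local optima in spin glasses. arXiv:2501.06427, 2025.

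\bibitem{JP} C.~Jones and L.~Pesenti. Fourier analysis of iterative algorithms. arXiv:2404.07881, 2024.

\bibitem{LSR} T.~Louis-Sarrola and V.~Ros. Fragile vs robust multiple equilibria phases in generalized Lotka--Volterra model with non-reciprocal interactions. arXiv:2602.10856, 2026.

\bibitem{May} R.~M.~May. Will a large complex system be stable? \emph{Nature} 238:413--414, 1972.

\bibitem{Mon} A.~Montanari. Optimization of the Sherrington--Kirkpatrick Hamiltonian. In \emph{Proc. 60th IEEE Symposium on Foundations of Computer Science}, pages 1417--1433, 2019.

\bibitem{OD} M.~Opper and S.~Diederich. Phase transition and $1/f$ noise in a game dynamical model. \emph{Phys. Rev. Lett.} 69:1616--1619, 1992.

\bibitem{RRBB} V.~Ros, F.~Roy, G.~Biroli and G.~Bunin. Quenched complexity of equilibria for asymmetric generalized Lotka--Volterra equations. arXiv:2304.05284, 2023.

\bibitem{RBBC} F.~Roy, G.~Biroli, G.~Bunin and C.~Cammarota. Numerical implementation of dynamical mean field theory for disordered systems: application to the Lotka--Volterra model of ecosystems. \emph{J. Phys. A} 52:484001, 2019.

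\end{thebibliography}

\end{document}
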